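\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,mathtools,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\pat}{pat}
\DeclareMathOperator{\Var}{Var}

\title[Uniformity of patterns in conjugacy classes]
{The threshold for uniformity of patterns\\ in conjugacy classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every conjugacy class of the symmetric group $S_n$, we determine up to universal constants how many random entries of a random element of the class can be read before their pattern stops being uniform in total variation. When all cycles have length $\ell\ge2$, the threshold is $n^{1-2/(\ell(\ell+1))}$. Without fixed points and $2$-cycles, patterns are always uniform up to sizes of order $n^{5/6}$, and this exponent is optimal. The proof rests on a truncated character expansion.
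\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
How much of the cycle structure of a permutation can be seen in its patterns? For patterns of fixed size, the answer is: very little. F\'eray and Kammoun \cite{FK} proved that vincular pattern counts of a uniform element of a conjugacy class are asymptotically normal. The limiting variance depends only on the proportions of fixed points and $2$-cycles. This answered a question of Hamaker and Rhoades \cite{HR}, and followed results on descents \cite{Fu,KL} and on classes with few cycles \cite{Ka}. Dubach \cite{Du} gave another proof for classical patterns. On the algebraic side, moments of pattern counts are described by character polynomials \cite{GR,HR}.

These works all keep the size $k$ of the pattern fixed. At the other extreme $k=n$, the pattern is the permutation itself and reveals its class. The universality observed for small patterns must therefore break down at some intermediate size, and our purpose is to locate it.

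Two existing couplings give partial information. By the geometric construction of \cite{Du}, $k$ random entries form an asymptotically uniform pattern if there are no fixed points and $k=o(\sqrt n)$. By merging cycles as in \cite{Ka}, the same holds if $k=o(n/(c+\log n))$, where $c$ is the number of cycles. We know of no earlier result identifying the correct scale. It turns out to be much larger than $\sqrt n$ even when the number of cycles is linear, and to depend on cycles of all lengths.

\subsection{The pattern of a random subset}
Write $[n]=\{1,\dots,n\}$. For $\si\in S_n$ and $S=\{i_1<\dots<i_k\}\subseteq[n]$, let $\pat_S(\si)\in S_k$ be the permutation in the same relative order as $\si(i_1),\dots,\si(i_k)$. Let $X^\pi(\si)$ be the number of sets $S$ with $\pat_S(\si)=\pi$. For a partition $\la$ of $n$, we denote by $\si_\la$ a uniform permutation of cycle type $\la$, and by $m_\ell=m_\ell(\la)$ its number of $\ell$-cycles.

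\begin{definition}
For $1\le k\le n$, let $S$ be a uniform $k$-subset of $[n]$, independent of $\si_\la$. We call $\Delta_k(\la)$ the total variation distance between the law of $\pat_S(\si_\la)$ and the uniform law on $S_k$. Thus
\[
\Delta_k(\la)=\frac12\sum_{\pi\in S_k}\left|\frac{\E X^\pi(\si_\la)}{\binom nk}-\frac1{k!}\right|.
\]
\end{definition}

Deleting a random entry from a uniform permutation leaves a uniform permutation, so $\Delta_k(\la)$ is nondecreasing in $k$.

For example, take $\si=365214=(1\,3\,5)(2\,6\,4)$ and $S=\{1,3,4,5\}$. The arrows $i\to\si(i)$ with $i\in S$ form the cycle $1\to3\to5\to1$ and the path $4\to2$. However, $\pat_S(\si)=3421$ has no $3$-cycle. Positions and values are renumbered separately, and this hides the cycles contained in the sample.

\subsection{Main result: the threshold for an arbitrary conjugacy class}
Set
\[
a_1=\frac14,\qquad a_\ell=\frac{\ell}{\ell+2}\quad(\ell\ge2),\qquad
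\ka_\ell=\left(\frac{n^\ell}{\ell\,m_\ell}\right)^{1/(\ell-a_\ell)},
\]
with $\ka_\ell=\infty$ if $m_\ell=0$, and define
\[
\ka(\la)=\min(n,\ka_1,\ka_2,\ka_3,\dots).
\]
The first values are $\ka_1=(n/m_1)^{4/3}$, $\ka_2=(n^2/2m_2)^{2/3}$ and $\ka_3=(n^3/3m_3)^{5/12}$.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item There is a universal constant $C$ such that, for all $\la\vdash n$ and $1\le k\le n$,
\[
\Delta_k(\la)\le C\left(\frac{k}{\ka(\la)}\right)^{3/4}.
\]
\item If $\la^n\vdash n$ and $k_n\le n$ satisfy $k_n/\ka(\la^n)\to\infty$, then $\Delta_{k_n}(\la^n)\to1$.
\end{enumerate}
\end{theorem}

No assumption is made on the cycle type. Here are some special cases.
\begin{itemize}
\item If all cycles have length $\ell\ge2$, then $\ka=n^{1-2/(\ell(\ell+1))}$. This is $n^{2/3}$ for fixed-point-free involutions, $n^{5/6}$ for products of $3$-cycles, and $n^{9/10}$ for products of $4$-cycles.
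\item If all cycles have length at least $\ell\ge2$, then $\ka\ge n^{1-2/(\ell(\ell+1))}$.
\item In particular, $\ka$ has order $n$ when no cycle is shorter than $\sqrt{\log n}$. This fails for classes whose cycles have a common length $o(\sqrt{\log n})$.
\end{itemize}
Since (1) is a bound in total variation, it transfers every limit theorem in distribution from uniform permutations to $\pat_S(\si_\la)$. By conditioning on the cycle type, it also applies to any conjugation-invariant random permutation. For pattern counts in a single realization of $\si_\la$, we obtain the following.

\begin{corollary}\label{cor:counts}
Let $\la=\la^n$ and $k=k_n$. For $\mathcal A\subseteq S_k$, put $\Phi_{\mathcal A}=\binom nk^{-1}\sum_{\pi\in\mathcal A}X^\pi(\si_\la)$.
If $k=o(\ka(\la))$, then $\Phi_{\mathcal A}-|\mathcal A|/k!\to0$ in probability for every sequence of sets $\mathcal A$. If $k/\ka(\la)\to\infty$, there is a sequence of sets with $|\mathcal A|=o(k!)$ and $\Phi_{\mathcal A}\to1$ in probability.
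\end{corollary}

The exponents have the following heuristic explanation. About
\begin{equation}\label{eq:D}
D_\ell:=\ell\,m_\ell\,(k/n)^\ell=k^{a_\ell}\,(k/\ka_\ell)^{\ell-a_\ell}
\end{equation}
of the sampled entries belong to $\ell$-cycles that lie entirely in the sample. A given pattern of size $D$ has all its cycles of length $\ell$ with probability roughly $D^{-D/\ell}$. On the other hand, the unknown correspondence between positions and values behaves like a random walk, which leaves about $(k/D)^{D/2}$ places to look for such a pattern. The two effects balance at $D=k^{\ell/(\ell+2)}$. Fixed points are seen earlier, because the number of entries within distance $\sqrt k$ of the diagonal only fluctuates by $k^{1/4}$. Section~\ref{sec:detection} turns these remarks into a proof of (2).

The harder statement is (1). A direct second moment bound is not suitable, because of rare samples containing too many complete cycles. Truncation is the usual remedy in such planted models, but here it has to be done separately for each cycle length, in an expansion with signs. We achieve this in Section~\ref{sec:expansion} by factorizing the law of the sample in a Banach algebra. In Section~\ref{sec:contraction}, the remaining terms are reduced to the fixed points of a random increasing map. The two estimates are combined in Section~\ref{sec:uniformity}. The proof shows that (1) still holds if the set $S$ is revealed together with the pattern.

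\subsection{Classes without fixed points and $2$-cycles}
Under this assumption, the distance goes from $0$ to $1$ within a bounded factor.

\begin{theorem}\label{thm:abrupt}
There are universal constants $c,C>0$ such that, for all $\la\vdash n$ with $m_1=m_2=0$ and $1\le k\le n$,
\[
\Delta_k(\la)\le Ck^{-3/20}\ \text{ if }k\le c\,\ka(\la),\qquad
\Delta_k(\la)\ge1-16k^{-1/2}\ \text{ if }k\ge C\ka(\la).
\]
\end{theorem}

Thus patterns of size $cn^{5/6}$ are asymptotically uniform in all these classes, while patterns of size $Cn^{5/6}$ distinguish a product of $3$-cycles from a uniform permutation. We do not determine the behaviour of $\Delta_k$ between $c\ka$ and $C\ka$.

\section{Preliminaries: character polynomials}
Throughout, $\delta=k/n$ and $(x)_r=x(x-1)\cdots(x-r+1)$. The letter $C$ stands for a universal constant, which may change from line to line.

\subsection{A basis of class functions}
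For a partition $\nu$, put $z_\nu=\prod_\ell\ell^{m_\ell(\nu)}m_\ell(\nu)!$ and $t^\nu=\prod_\ell t_\ell^{m_\ell(\nu)}$. Define class functions $g_\nu$ on $S_n$ by
\begin{equation}\label{eq:g}
\sum_\nu g_\nu(\si)\frac{t^\nu}{z_\nu}=\prod_{\ell\ge1}(1+t_\ell)^{m_\ell(\si)}e^{-t_\ell/\ell}.
\end{equation}
Equivalently, with $N_\rho(\si)=\prod_\ell\ell^{m_\ell(\rho)}(m_\ell(\si))_{m_\ell(\rho)}$,
\begin{equation}\label{eq:gN}
g_\nu=\sum_\rho N_\rho\prod_\ell(-1)^{m_\ell(\nu)-m_\ell(\rho)}\binom{m_\ell(\nu)}{m_\ell(\rho)}.
\end{equation}
Let $\chi^\mu$ be the irreducible character indexed by $\mu$, and $\dim\mu$ its degree. For $\mu\vdash d$ and $n\ge2d$, write $\mu[n]=(n-d,\mu_1,\mu_2,\dots)$. We use the classical formula for character polynomials; see \cite[Section I.7, Example 14]{Ma} or \cite{GG}.

\begin{proposition}\label{prop:frobenius}
If $\mu,\nu\vdash d$ and $n\ge2d$, then on $S_n$
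\[
\chi^{\mu[n]}=\sum_{\rho\vdash d}\frac{\chi^\mu(\rho)}{z_\rho}\,g_\rho,
\qquad
g_\nu=\sum_{\tau\vdash d}\chi^\tau(\nu)\,\chi^{\tau[n]}.
\]
\end{proposition}

We also have
\begin{equation}\label{eq:dim}
\dim\mu[n]\ge\binom{n-d}{d}\dim\mu .
\end{equation}
Indeed, put $1,\dots,d$ in the first row, choose $d$ of the other entries for the lower rows, and arrange these as a standard tableau of shape $\mu$.

\subsection{Binomial estimates}
Let $b(m,r)=\binom mr\delta^r(1-\delta)^{m-r}$ and assume $\delta\le1/2$. Then
\begin{equation}\label{eq:binomial}
b(n,k)\ge\frac1{3\sqrt k},\qquad b(m,r)\le\frac C{\sqrt{r+1}}\quad\text{for all }m,r\ge0.
\end{equation}
The first bound follows from Stirling's formula. For the second, take $r\ge1$. If $m\delta\ge r/2$, use that binomial probabilities are $O((m\delta)^{-1/2})$. Otherwise, use Chebyshev's inequality.

\section{A truncated expansion for the law of the sample}\label{sec:expansion}
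In this section we study the partial permutation $\si|_S$, before any renumbering. Let $\Gamma_\nu$ be the signed measure obtained as the image of $g_\nu(\si)\,\PP$ under $(\si,S)\mapsto\si|_S$. Here, under $\PP$, the permutation $\si\in S_n$ and the $k$-subset $S$ are uniform and independent.

Put $\eta=(k/\ka(\la))^{3/4}$ and $b_\ell=(\ell m_\ell+1)\delta^\ell$. Since $\ell-a_\ell\ge3\ell/4$ and $\ka(\la)\le n$, equation \eqref{eq:D} gives
\begin{equation}\label{eq:b}
\delta\le\eta,\qquad b_\ell\le2k^{a_\ell}\eta^\ell\qquad\text{whenever }\eta\le1.
\end{equation}
Call a partition $\nu$ \emph{admissible} if $|\nu|\le k$ and $2\ell^3m_\ell(\nu)\le k^{a_\ell}$ for all $\ell$.

\begin{proposition}\label{prop:expansion}
There is a universal $c>0$ such that, if $\eta\le c$, the law of $\si_\la|_S$ differs from
\[
\sum_{\nu\text{ admissible}}\frac{g_\nu(\la)}{z_\nu}\,\Gamma_\nu
\]
by at most $C\eta/k$ in total variation norm.
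\end{proposition}

\subsection{The algebra of types}
The arrows of a partial permutation form disjoint paths and cycles. Its \emph{type} is the monomial having a factor $u_r$ for each path with $r\ge1$ arrows, and a factor $v_\ell$ for each $\ell$-cycle. We set $u_0=1$ and give $u_r$ and $v_r$ degree $r$. Let $\mathbb A$ be the commutative Banach algebra of real series in these variables with absolutely summable coefficients, with the $\ell^1$ norm. We write $O_r$ for any element containing only monomials of degree at least $r$.

Temporarily, put each point in $S$ independently with probability $\delta$. The \emph{type series} of a conjugation-invariant signed measure on $S_n$ is the integral of the type of $\si|_S$ with respect to this measure and the law of $S$. Its part of degree $k$, divided by $b(n,k)$, corresponds to a uniform $k$-subset. Two partial permutations of $[n]$ are conjugate exactly when they have the same type. Total variation norms of the resulting measures on partial permutations can therefore be computed in $\mathbb A$.

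Let $Z_\ell$ be the type series of a single $\ell$-cycle, so that $\|Z_\ell\|=1$. The type series of $\si_\la$ is $Z_\la=\prod_\ell Z_\ell^{m_\ell}$. A cycle which is not entirely sampled splits cyclically into blocks, each consisting of $r\ge0$ sampled arrows followed by an unsampled one. Hence
\begin{equation}\label{eq:Z}
Z_\ell=\delta^\ell v_\ell-\ell\,[x^\ell]\log(1-F(x)),\qquad
F(x)=(1-\delta)\sum_{r\ge0}\delta^ru_rx^{r+1}.
\end{equation}

\begin{lemma}\label{lem:factor}
If $\delta\le1/20$, there are $\xi,\eps_1,\eps_2,\ldots\in\mathbb A$ such that
\[
Z_\ell=\xi^\ell(1+\eps_\ell),\qquad\|\eps_\ell\|\le(6\delta)^\ell,\qquad\eps_\ell=O_\ell .
\]
Moreover, $\|\xi^N\|\le(1-6\delta)^{-1}$ for all $N\ge0$.
\end{lemma}

\begin{proof}
The map $y\mapsto(1-\delta)^{-1}-\sum_{r\ge1}\delta^ru_ry^{r+1}$ sends the ball $\|y-1\|\le1/2$ into itself. On this ball its Lipschitz constant is at most $\sum_{r\ge1}(r+1)(3\delta/2)^r<1$. Its fixed point $y$ is invertible and satisfies $F(y)=1$. Set $\xi=y^{-1}$.

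The elements $f_r=(1-\delta)\delta^ru_ry^{r+1}$ sum to $1$. Consequently,
\[
1-F(yx)=\sum_{r\ge0}f_r(1-x^{r+1})=(1-x)\Big(1+\sum_{r\ge1}G_rx^r\Big),\qquad G_r=\sum_{s\ge r}f_s .
\]
We have $G_r=O_r$ and $\|G_r\|\le(3\delta)^r$. By \eqref{eq:Z},
\[
\eps_\ell:=y^\ell Z_\ell-1=(\delta y)^\ell v_\ell-\ell\,[x^\ell]\log\Big(1+\sum_{r\ge1}G_rx^r\Big),
\]
which is $O_\ell$. The norm of the last term is at most
\[
-\ell\,[x^\ell]\log\Big(1-\sum_{r\ge1}(3\delta x)^r\Big)=(6\delta)^\ell-(3\delta)^\ell .
\]
Together with $\|\delta y\|\le3\delta$, this bounds $\|\eps_\ell\|$. Finally, $\xi^N=Z_N(1+\eps_N)^{-1}$ for $N\ge1$.
\end{proof}

Put $\Omega=\xi^n\exp\big(\sum_{\ell\le n}\eps_\ell/\ell\big)$.

\begin{lemma}\label{lem:gseries}
For $|\nu|\le n$, the type series of the measure with density $g_\nu$ with respect to the uniform law on $S_n$ is $\Omega\,\eps^\nu+O_{n-|\nu|+1}$.
\end{lemma}

\begin{proof}
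For $N\le n$, the type series of the uniform law on $S_N$ is
\[
\sum_{\tau\vdash N}\frac{Z_\tau}{z_\tau}
=\xi^N[x^N]\frac1{1-x}\exp\Big(\sum_{\ell\le n}\frac{\eps_\ell x^\ell}\ell\Big)
=\xi^N\exp\Big(\sum_{\ell\le n}\frac{\eps_\ell}\ell\Big)+O_{N+1}.
\]
We have $N_\rho(\rho\cup\tau)/z_{\rho\cup\tau}=1/z_\tau$, and $N_\rho$ vanishes on cycle types not containing $\rho$. The density $N_\rho$ thus has type series
\[
Z_\rho\sum_{\tau\vdash n-|\rho|}\frac{Z_\tau}{z_\tau}=\Omega\prod_\ell(1+\eps_\ell)^{m_\ell(\rho)}+O_{n-|\rho|+1}.
\]
The lemma follows from \eqref{eq:gN} and the binomial theorem.
\end{proof}

\subsection{Proof of Proposition \ref{prop:expansion}}
By Lemma~\ref{lem:factor}, we have $Z_\la=\Omega\prod_{\ell\le n}P_\ell$, where
\[
P_\ell=(1+\eps_\ell)^{m_\ell}e^{-\eps_\ell/\ell}=\sum_{s\ge0}\beta_{\ell,s}\eps_\ell^s,
\qquad|\beta_{\ell,s}|\le\frac{(m_\ell+1/\ell)^s}{s!}.
\]
By \eqref{eq:g}, $g_\nu(\la)/z_\nu=\prod_\ell\beta_{\ell,m_\ell(\nu)}$. We record that
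\begin{equation}\label{eq:gbound}
|g_\nu(\la)|\le\prod_\ell(\ell m_\ell+1)^{m_\ell(\nu)}.
\end{equation}
Write $P_\ell=P'_\ell+P''_\ell$, where $P'_\ell$ collects the terms with $2\ell^3s\le k^{a_\ell}$. By \eqref{eq:b}, a term of $P''_\ell$ has norm at most
\[
\left(\frac{e\,6^\ell b_\ell}{\ell s}\right)^s\le\big(4e\ell^2(6\eta)^\ell\big)^s\le(C\eta)^{\ell s}.
\]
For such a term, $\ell s\ge(\ell^3s)^{1/3}$ is at least $q:=\lceil k^{1/12}/2\rceil$. An integer $p$ has at most $p$ factorizations $\ell s$. So, if $c$ is small enough,
\begin{equation}\label{eq:tails}
\sum_\ell\|P''_\ell\|\le\sum_{p\ge q}p\,(C\eta)^p\le C\eta\,2^{-q}\le1.
\end{equation}

The factors $P_\ell$ may have very large norms, but we can recombine them into type series of probability measures. For $J\subseteq[n]$,
\[
\Omega\prod_{\ell\notin J}P_\ell
=\xi^{\sum_{\ell\in J}\ell m_\ell}\,\exp\Big(\sum_{\ell\in J}\frac{\eps_\ell}\ell\Big)\prod_{\ell\notin J}Z_\ell^{m_\ell}
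\]
has norm at most $(1-6\delta)^{-2}\le3$. Expanding $\prod_\ell(P_\ell-P''_\ell)$ and using \eqref{eq:tails}, we get
\[
\Big\|Z_\la-\Omega\prod_\ell P'_\ell\Big\|\le3\Big(\prod_\ell(1+\|P''_\ell\|)-1\Big)\le C\eta\,2^{-q}.
\]
Now take the part of degree $k$ and divide by $b(n,k)$. The terms $\Omega\eps^\nu$ with $|\nu|>k$ disappear. Since $n\ge2k$, the others give $\Gamma_\nu$ by Lemma~\ref{lem:gseries}. By \eqref{eq:binomial}, the error is at most $C\eta\sqrt k\,2^{-q}\le C\eta/k$. \qed

\section{A contraction estimate for class functions}\label{sec:contraction}
We now bound what remains of $\Gamma_\nu$ once the values are renumbered. In this section, $\si$ is uniform in $S_n$ and $S$ is an independent uniform $k$-subset. Put
\[
\widehat g_\nu=\E\big[g_\nu(\si)\,\big|\,S,\pat_S(\si)\big].
\]

\begin{proposition}\label{prop:contraction}
If $\nu\vdash d$ and $1\le d\le k\le n/4$, then
\[
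\E\,\widehat g_\nu^{\,2}\le z_\nu\,(C\delta)^{2d}\,(d/k)^{d/2}.
\]
\end{proposition}

\subsection{Reduction to a random increasing map}
Let $T,T'$ be independent uniform $k$-subsets of $[n]$, and let $\alpha:T\to T'$ be the increasing bijection. Let $\theta$ be a uniform permutation among those extending $\alpha$. The law of $\theta$ is one of the symmetrized shuffles of Reiner, Saliola and Welker \cite{RSW}. The next lemma is a Fourier argument in the style of \cite{DS}.

\begin{lemma}\label{lem:fourier}
We have
\[
\E\,\widehat g_\nu^{\,2}\le z_\nu\binom{n-d}d^{-1}\sum_{\rho\vdash d}\frac{|\E g_\rho(\theta)|}{z_\rho}.
\]
\end{lemma}

\begin{proof}
Given $(\si,S)$, choose $\si'$ uniformly among the permutations with the same pattern as $\si$ on $S$. Then $\E\,\widehat g_\nu^{\,2}=\E[g_\nu(\si)g_\nu(\si')]$. The permutation $\si'\si^{-1}$ is uniform among those which are increasing on $\si(S)$, and $\si(S)$ is uniform given $\si$. Hence $\si'\si^{-1}$ is independent of $\si$ and has the law of $\theta$. Proposition~\ref{prop:frobenius} and the orthogonality of characters give
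\[
\E\,\widehat g_\nu^{\,2}=\sum_{\mu\vdash d}\chi^\mu(\nu)^2\,\frac{\E\chi^{\mu[n]}(\theta)}{\dim\mu[n]},
\qquad
|\E\chi^{\mu[n]}(\theta)|\le\dim\mu\sum_{\rho\vdash d}\frac{|\E g_\rho(\theta)|}{z_\rho}.
\]
Conclude with \eqref{eq:dim} and $\sum_\mu\chi^\mu(\nu)^2=z_\nu$.
\end{proof}

\subsection{Closing the paths}
Since $\alpha$ is increasing, its only cycles are fixed points. Let $R$ be their number. The other points form $N=n-k$ maximal paths, isolated points being counted as paths without arrows. For a composition $\mathbf r=(r_1,\dots,r_a)$, let $Y_{\mathbf r}$ be the number of $a$-tuples of distinct maximal paths such that the $j$-th has at least $r_j$ arrows. The empty composition gives $Y_\emptyset=1$.

Averages of characters over the extensions of a partial permutation were computed in \cite{HR}. The following bound comes from a related calculation.

\begin{lemma}\label{lem:closing}
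We have
\[
\sum_{\rho\vdash d}\frac{|\E[g_\rho(\theta)\mid\alpha]|}{z_\rho}
\le\sum_{i=0}^d\binom Ri\sum_{\mathbf r=(r_1,\dots,r_a)}\frac{Y_{\mathbf r}}{(N)_a},
\]
where the inner sum runs over the compositions of $d-i$.
\end{lemma}

\begin{proof}
Fix $\alpha$. Choosing $\theta$ amounts to choosing a uniform permutation of the $N$ paths. Let $W_1,\dots,W_N$ be their numbers of vertices, listed in uniformly random order. We expand $\prod_\ell(1+t_\ell)^{m_\ell(\theta)}$ as a sum over sets of cycles of $\theta$. A prescribed permutation of $a$ given paths occurs with probability $1/(N)_a$, so
\begin{equation}\label{eq:closing}
\E\Big[\prod_\ell(1+t_\ell)^{m_\ell(\theta)}\,\Big|\,\alpha\Big]
=(1+t_1)^R\sum_{a\le N}\frac1{a!}\sum_{\tau\in S_a}\E\prod_{\gamma\text{ cycle of }\tau}t_{\sum_{j\in\gamma}W_j}.
\end{equation}
Introduce variables $f_1,\dots,f_n$. Define a linear form $\Lambda$ on polynomials of degree at most $N$ by
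\[
\Lambda(f_{w_1}\cdots f_{w_a})=\PP(W_1=w_1,\dots,W_a=w_a).
\]
We only need the coefficients of $t^\rho$ with $|\rho|\le d\le N$. For these, the exponential formula identifies the sum over $a$ in \eqref{eq:closing} with
\[
\Lambda\exp\Big(-\sum_\ell t_\ell\,[x^\ell]\log\Big(1-\sum_wf_wx^w\Big)\Big).
\]
We have $\Lambda(Q\sum_wf_w)=\Lambda(Q)$ when $\deg Q<N$, so we may substitute $f_1=1-\sum_{w\ge2}f_w$. Then
\[
1-\sum_wf_wx^w=(1-x)(1+H(x)),\qquad H(x)=\sum_{r\ge1}h_rx^r,\quad h_r=\sum_{w>r}f_w .
\]
The factor $1-x$ cancels the exponentials in \eqref{eq:g}. Therefore $\E[g_\rho(\theta)\mid\alpha]/z_\rho$ is the coefficient of $t^\rho$ in
\[
(1+t_1)^R\,\Lambda\exp\Big(-\sum_\ell t_\ell\,[x^\ell]\log(1+H(x))\Big).
\]
Now $\Lambda(h_{r_1}\cdots h_{r_a})=Y_{\mathbf r}/(N)_a$ is nonnegative. We thus bound all coefficients in absolute value by replacing $H$ with $-H$. Setting $t_\ell=x^\ell$ then shows that the sum over $\rho\vdash d$ is at most $[x^d]\,(1+x)^R\Lambda\big((1-H(x))^{-1}\big)$, which is the stated bound.
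\end{proof}

\subsection{Paths and fixed points of the increasing map}

\begin{lemma}\label{lem:switching}
For every $i\ge0$ and every composition $\mathbf r=(r_1,\dots,r_a)$ of an integer $p$,
\[
\E\Big[\binom RiY_{\mathbf r}\Big]\le k^a(4\delta)^{p-a}\,\E\binom Ri .
\]
\end{lemma}

\begin{proof}
Read the elements of $T\cup T'$ in increasing order. Write $\mathsf t$ for an element of $T\setminus T'$, $\mathsf h$ for an element of $T'\setminus T$, and $\mathsf b$ for an element of both. The resulting word determines $R$ and $Y_{\mathbf r}$. A word of length $m\le2k$ has probability $\binom nm/\binom nk^2$.

Number the arrows of $\alpha$ from $1$ to $k$ in increasing order. A tuple counted by $Y_{\mathbf r}$ is specified by the numbers of the first arrows of its paths, which form an element of $[k]^a$. In the $j$-th path, the first $r_j$ arrows meet at $r_j-1$ letters $\mathsf b$. Replace each of these $p-a$ letters by $\mathsf{ht}$. This preserves the numbering of the arrows and the value of $R$.

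The original word can be recovered from the new word and the $a$ first arrows. Indeed, along each path, the tail of the next arrow is the letter just after the head of the current one. Finally, $\binom nm\le4\delta\binom n{m+1}$ for $m<2k$. So the original word is at most $(4\delta)^{p-a}$ times as likely as the new one. Summing over new words and over $[k]^a$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:localtime}
For $1\le i\le k$, we have $\E\binom Ri\le(C\delta)^i(k/i)^{i/2}$.
\end{lemma}

\begin{proof}
Choose $i$ ranks in $[k]$. They leave gaps of sizes $k_0,\dots,k_i\ge0$, with sum $k-i$. Given $T$, its elements of these ranks leave gaps $n_0,\dots,n_i$ in $[n]$, with sum $n-i$. By \eqref{eq:binomial}, the probability that $T'$ has the same elements at these ranks is
\[
\frac{\prod_j\binom{n_j}{k_j}}{\binom nk}
=\delta^i\,\frac{\prod_jb(n_j,k_j)}{b(n,k)}
\le(C\delta)^i\sqrt k\,\prod_{j=0}^i(k_j+1)^{-1/2}.
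\]
Since $(r+1)^{-1/2}\le2[x^r](1-x)^{-1/2}$, the sum of the last product over $k_0,\dots,k_i$ is at most
\[
2^{i+1}[x^{k-i}](1-x)^{-(i+1)/2}\le\frac{2^{i+1}k^{(i-1)/2}}{\Gamma((i+1)/2)}.
\]
Stirling's formula gives the result.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:contraction}]
For $a\le d$ we have $(N)_a\ge(n/2)^a$, and $d-i$ has at most $2^{d-i}$ compositions. Lemmas~\ref{lem:closing}, \ref{lem:switching} and \ref{lem:localtime} give
\[
\sum_{\rho\vdash d}\frac{|\E g_\rho(\theta)|}{z_\rho}
\le\sum_{i=0}^d(8\delta)^{d-i}\,\E\binom Ri
\le(C\delta)^d(k/d)^{d/2}.
\]
In the last step we used that $(ek/i)^i$ increases on $[0,k]$. Insert this in Lemma~\ref{lem:fourier}, together with $\binom{n-d}d\ge(n/2d)^d$.
\end{proof}

\section{Proof of uniformity below the threshold}\label{sec:uniformity}
We prove Theorem~\ref{thm:main}(1) and the first bound of Theorem~\ref{thm:abrupt}. We may assume that $\eta$ is smaller than a suitable universal constant.

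The pair $(S,\pat_S(\si))$ is a function of $\si|_S$. The image of $\Gamma_\nu$ under this function has density $\widehat g_\nu$ with respect to the uniform law, and $\widehat g_\emptyset=1$. By Proposition~\ref{prop:expansion} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:sum}
\Delta_k(\la)\le\frac{C\eta}k+\sum_{\nu\ne\emptyset\text{ admissible}}A_\nu,
\qquad A_\nu=\frac{|g_\nu(\la)|}{z_\nu}\big(\E\,\widehat g_\nu^{\,2}\big)^{1/2}.
\end{equation}
Fix an admissible $\nu\vdash d$. Put $s_\ell=m_\ell(\nu)$ and $x_\ell=2\ell^3s_\ell$. Products below run over the $\ell$ with $s_\ell\ge1$, for which $1\le x_\ell\le k^{a_\ell}$. By \eqref{eq:gbound} and Proposition~\ref{prop:contraction},
\[
A_\nu\le C^d\,z_\nu^{-1/2}\,(d/k)^{d/4}\prod_\ell b_\ell^{s_\ell}.
\]
The weighted inequality of arithmetic and geometric means, with weights $\ell s_\ell/d$, gives
\[
\prod_\ell(d/x_\ell)^{\ell s_\ell/d}\le\sum_\ell\frac1{2\ell^2}\le1,
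\]
that is, $d^d\le\prod_\ell x_\ell^{\ell s_\ell}$. We also have $z_\nu\ge\prod_\ell(\ell s_\ell/e)^{s_\ell}=\prod_\ell\big(x_\ell/(2e\ell^2)\big)^{s_\ell}$. Using \eqref{eq:b}, we obtain
\begin{equation}\label{eq:A}
A_\nu\le\prod_\ell\Big(C^\ell b_\ell\,x_\ell^{(\ell-2)/4}k^{-\ell/4}\Big)^{s_\ell}
\le\prod_\ell\big((C\eta)^\ell\omega_\ell\big)^{s_\ell},
\end{equation}
where $\omega_\ell=k^{a_\ell-\ell/4}x_\ell^{(\ell-2)/4}$. By the choice of the exponents $a_\ell$,
\[
\omega_1=x_1^{-1/4}\le1,\qquad\omega_\ell=(x_\ell/k^{a_\ell})^{(\ell-2)/4}\le1\quad(\ell\ge2).
\]
Thus $A_\nu\le(C\eta)^d$. There are at most $2^d$ partitions of $d$, so \eqref{eq:sum} gives $\Delta_k(\la)\le C\eta$. This proves Theorem~\ref{thm:main}(1).

Suppose now that $m_1=m_2=0$. For $\ell\le2$ we have $b_\ell=\delta^\ell$, which improves the corresponding factor in \eqref{eq:A} by $k^{-a_\ell}\le k^{-1/4}$. For $\ell\ge3$, we have
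\[
\omega_\ell\le(x_\ell/k^{a_\ell})^{1/4}\le(2d^3/k^{3/5})^{1/4}\le2d\,k^{-3/20}.
\]
Applying one of these bounds to a single part of $\nu$ yields $A_\nu\le2d\,(C\eta)^dk^{-3/20}$. Summing over $\nu$ proves the first bound of Theorem~\ref{thm:abrupt}. \qed

\section{Detecting the class above the threshold}\label{sec:detection}

\subsection{Preliminary: a construction with independent labels}
We use the geometric construction of \cite{Du}. Fix a permutation $\rho$ of cycle type $\la$. Let $(U_v)_{v\in[n]}$ be independent uniform variables in $[0,1]$, and let $V$ be an independent uniform $k$-subset of $[n]$. Renaming each $v$ by the rank of $U_v$ conjugates $\rho$ by a uniform permutation. The points $(U_v,U_{\rho(v)})$, $v\in V$, therefore form a pattern $\pi$ with the law of $\pat_S(\si_\la)$.

The point indexed by $v$ has position $x(U_v)$ and value $y(U_{\rho(v)})$ in $\pi$, where
\[
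x(u)=\#\{v\in V:U_v\le u\},\qquad y(u)=\#\{v\in\rho(V):U_v\le u\}.
\]
Call a cycle of $\rho$ \emph{complete} if it is contained in $V$. The function $y-x$ only involves the labels of $\rho(V)\setminus V$ and $V\setminus\rho(V)$. These two sets have the same size, at most $k$, and do not meet the complete cycles. Hence, conditionally on $V$ and on the labels of the complete cycles,
\begin{equation}\label{eq:increment}
\text{the increment of $y-x$ over an interval of length $h$ has mean $0$ and variance $\le2kh$.}
\end{equation}
Let $J_\ell$ be the number of complete $\ell$-cycles. The events that two different cycles are complete are negatively correlated, so
\begin{equation}\label{eq:J}
\Var J_\ell\le\E J_\ell=m_\ell\frac{(k)_\ell}{(n)_\ell}.
\end{equation}

\subsection{Searching for complete cycles}

\begin{lemma}\label{lem:test}
There is a universal constant $K_1$ with the following property. If $\ell\ge1$ and $M=\E J_\ell$ satisfies $M\ge2$ and $\ell M\ge K_1k^{\ell/(\ell+2)}$, then $\Delta_k(\la)\ge1-16/M$.
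\end{lemma}

\begin{proof}
Put $j=\lfloor M/2\rfloor\ge M/4$ and $D=\ell j\le k$. Let $\mathcal A$ be the set of permutations in $S_k$ containing a pattern of cycle type $(\ell^j)$ whose positions $x_1<\dots<x_D$ and whose values, sorted as $y_1<\dots<y_D$, satisfy
\begin{equation}\label{eq:aligned}
\sum_{i=1}^D\big|(y_i-y_{i-1})-(x_i-x_{i-1})\big|\le3\sqrt{kD},\qquad x_0=y_0=0 .
\end{equation}

Consider first a uniform permutation. There are $\binom kD$ choices for the positions. For each of them, the number of choices of values satisfying \eqref{eq:aligned} is at most
\[
2^D\binom{\lfloor3\sqrt{kD}\rfloor+D}{D}\le\big(8e\sqrt{k/D}\big)^D .
\]
There are $D!/(\ell^jj!)$ patterns of cycle type $(\ell^j)$, and each prescription of $D$ entries has probability $1/(k)_D$. As $\ell^jj!\ge(D/e)^j$, we get, for $K_1$ large enough,
\[
\frac{|\mathcal A|}{k!}\le\frac{(8e\sqrt{k/D})^D}{\ell^jj!}
\le\left(8e^2\sqrt{k/D^{1+2/\ell}}\right)^D\le2^{-D}\le\frac4M .
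\]

Consider now $\pi$. By \eqref{eq:J}, we have $J_\ell\ge j$ except with probability $4/M$. On this event, choose $j$ complete $\ell$-cycles by a rule depending only on $V$, and let $u_1<\dots<u_D$ be their labels. They form a pattern of cycle type $(\ell^j)$, with $x_i=x(u_i)$ and $y_i=y(u_i)$.

Condition on $V$ and on these labels, and put $u_0=0$. By \eqref{eq:increment}, the left side of \eqref{eq:aligned} has expectation at most
\[
\sum_i\sqrt{2k(u_i-u_{i-1})}\le\sqrt{2kD}.
\]
It is a function of at most $2k$ independent labels, and changing one of them changes it by at most $2$. By the Efron--Stein inequality, its variance is at most $4k$. So \eqref{eq:aligned} fails with probability at most $2/D\le8/M$. Altogether, $\PP(\pi\in\mathcal A)\ge1-12/M$.
\end{proof}

\begin{lemma}\label{lem:long}
There is a universal constant $K_2$ such that $\Delta_k(\la)\ge1-16k^{-1/2}$ whenever $k\ge K_2\ka_\ell$ for some $\ell\ge2$.
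\end{lemma}

\begin{proof}
By \eqref{eq:D},
\[
k^{a_\ell}K_2^{3\ell/4}\le D_\ell\le n\delta^\ell\le k .
\]
For large $K_2$ this forces $\ell\le k/2$, and hence $(k)_\ell/(n)_\ell\ge(\delta/2)^\ell$. It follows that
\[
\ell\,\E J_\ell\ge k^{a_\ell}\big(K_2^{3/4}/2\big)^\ell .
\]
Taking $K_2$ large, we obtain $\ell\,\E J_\ell\ge K_1k^{a_\ell}$ and $\E J_\ell\ge2\sqrt k$. Apply Lemma~\ref{lem:test}.
\end{proof}

If $m_1=0$ and $\ka(\la)<n$, then $\ka(\la)=\ka_\ell$ for some $\ell\ge2$. Lemma~\ref{lem:long} thus completes the proof of Theorem~\ref{thm:abrupt}.

\subsection{The case of fixed points}
We prove Theorem~\ref{thm:main}(2). It suffices to find, in any subsequence, a further subsequence along which $\Delta_k\to1$. Note that $k\to\infty$, since $\ka(\la)\ge1$.

Put $\ka'=\min(n,\ka_2,\ka_3,\dots)$. By Lemma~\ref{lem:long}, we may assume $k=O(\ka')$. Then $\ka(\la)=\ka_1$ for large $n$. Since $\Delta_k$ is nondecreasing, we may replace $k$ by $\lfloor\sqrt{k\ka_1}\rfloor$, so that
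\[
k/\ka_1\to\infty,\qquad k=o(\ka').
\]
Set $M=\E J_1=k^{1/4}(k/\ka_1)^{3/4}$. Then $M/k^{1/4}\to\infty$, and $J_1/M\to1$ in probability. By Lemma~\ref{lem:test}, we may further assume $M=O(k^{1/3})$.

Choose an integer $w$ with $w/\sqrt k\to\infty$, $w=o(M^2)$ and $w\le k^{3/5}$. For a permutation $\tau$, let $H_w(\tau)=\#\{i:|\tau(i)-i|\le w\}$. If $\tau$ is uniform in $S_m$, with $k/2\le m\le k$, and if $w'\le w$, then
\[
\E H_{w'}(\tau)=2w'+1-\frac{w'(w'+1)}m,\qquad
\Var H_{w'}(\tau)\le2w+1+\frac{(2w+1)^2}{m-1}.
\]
Consequently, uniformly in $m$ and $w'$,
\begin{equation}\label{eq:band}
H_{w'}(\tau)=2w'+o_\PP(M).
\end{equation}
We show that $H_w(\pi)$ is significantly larger.

First consider a complete fixed point $v$. Its displacement in $\pi$ is $y(U_v)-x(U_v)$. By \eqref{eq:increment}, this exceeds $w$ in absolute value with probability at most $2k/w^2=o(1)$. These points therefore contribute $M+o_\PP(M)$ to $H_w(\pi)$.

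Let $\pi'$ be the pattern formed by the other sampled points. Given $J_1$, it is the pattern of $k-J_1$ random entries for the class $\la'$ obtained by deleting the fixed points of $\la$. Since $m_1/n=M/k\to0$, we have
\[
\ka(\la')\ge(1-m_1/n)^{4/3}\ka'\sim\ka' .
\]
By Theorem~\ref{thm:main}(1), the permutation $\pi'$ is asymptotically uniform given its size. So \eqref{eq:band} holds for $\pi'$.

Finally, we compare displacements in $\pi'$ and in $\pi$. Given $V$, the first coordinates of the points of $\pi'$ are independent and uniform, and so are their second coordinates. By the Glivenko--Cantelli theorem, $|U_v-U_{\rho(v)}|=o_\PP(1)$ uniformly over the points whose displacement in $\pi'$ is at most $w=o(k)$ in absolute value. In passing from $\pi'$ to $\pi$, the displacement of such a point changes by the number of complete fixed points with label between $U_v$ and $U_{\rho(v)}$. By the same theorem, applied to the $J_1$ labels of these fixed points, this change is uniformly $o_\PP(M)$.

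With $w'=w-\lceil M/10\rceil$, which is positive for large $n$, we conclude that
\[
H_w(\pi)\ge H_{w'}(\pi')+M+o_\PP(M)=2w+\tfrac45M+o_\PP(M).
\]
The event $\{H_w\ge2w+M/2\}$ thus has probability tending to $1$ for $\pi$. By \eqref{eq:band}, its probability tends to $0$ for a uniform permutation. This proves Theorem~\ref{thm:main}(2). \qed

\subsection{Proof of Corollary \ref{cor:counts}}
Suppose $k=o(\ka(\la))$, and put $p=|\mathcal A|/k!$. Let $S_1,S_2$ be independent uniform $k$-subsets. Then
\[
\E(\Phi_{\mathcal A}-p)^2=\E\prod_{i=1}^2\big(\mathbf 1[\pat_{S_i}(\si_\la)\in\mathcal A]-p\big).
\]
The pair $(S_1,S_2)$ can be sampled inside a uniform $2k$-subset, using only ranks and independent randomness. The right side therefore differs by at most $2\Delta_{2k}(\la)=o(1)$ from its value for a uniform permutation. That value is the variance of a $U$-statistic of order $k$ in $n$ independent points, with kernel in $[0,1]$. It is at most $k/n$ by \cite{Ho}. This proves the first claim.

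For the second, Theorem~\ref{thm:main}(2) provides sets $\mathcal A$ with $|\mathcal A|/k!\to0$ and $\E\Phi_{\mathcal A}\to1$. Since $\Phi_{\mathcal A}\le1$, Markov's inequality concludes the proof. \qed

\end{document}
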